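\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{braket,bbm,enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemm}{Lemma}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{exam}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\oM}{\mathsf{M}}
\newcommand{\oN}{\mathsf{N}}
\newcommand{\tM}{\widetilde{\mathsf{M}}}
\newcommand{\Mat}{\mathbb{M}}
\newcommand{\unit}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Incompatibility implies Bell nonlocality under parallel repetition for qubit and Gaussian measurements}
\author{Claude}
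\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Measurement incompatibility is necessary for the violation of a bipartite Bell inequality, but already for a qubit it is not sufficient.
We prove that parallel repetition closes this gap for all qubit measurements and for all Gaussian measurements on any finite number of bosonic modes:
such a family is incompatible if and only if a party who applies it separately to each of many systems can violate a bipartite Bell inequality.
The proof rests on two results valid in every dimension.
The first converts any multipartite Bell violation by a family of measurements into a bipartite violation by its parallel repetition.
The second shows that measurements which violate no multipartite Bell inequality obey a Schwarz inequality.
We deduce that steering of a qubit, as well as the Einstein-Podolsky-Rosen paradox in Reid's form, yields Bell nonlocality of many copies without any change in the measurements of the steering party.
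We also prove that a state is nonlocal in some bipartite network if and only if one of its tensor powers is nonlocal.
Finally, an entangled finite-dimensional state with only local tensor powers would produce a nontrivial tensor-stable positive map.
\end{abstract}

\section{Introduction} \label{sec:intro}
A basic question about incompatible measurements is what can be done with them that cannot be done with compatible ones.
When the input states are trusted, there is a complete answer.
Extending finite-dimensional results, Kuramochi~\cite{kuramochi} proved that every incompatible family, possibly infinite and with continuous outcomes, is advantageous in some state discrimination task.
Similarly, a family is incompatible exactly when it can steer a trusted system~\cite{qvb,umg}.

When nothing is trusted, the corresponding task is the violation of a Bell inequality, and here the equivalence breaks down.
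Two incompatible binary measurements always violate the CHSH inequality~\cite{wpf}.
However, Hirsch, Quintino, and Brunner~\cite{hqb} and Bene and V\'ertesi~\cite{bv} found incompatible qubit measurements that violate no bipartite Bell inequality, whatever the state and the measurements of the other party.
The strongest general positive result known to us is due to Pl\'avala, G\"uhne, and Quintino~\cite{pgq}: incompatible qubit measurements violate a Bell inequality when they are performed by sufficiently many mutually separated parties.
They asked what happens beyond qubits.

For states, the analogous gap between entanglement and nonlocality can often be closed without adding parties, by taking many copies~\cite{palazuelos,cabv}.
This was recently shown for all distillable states~\cite{bbds}, and it is open for general entangled states.

In this paper we close the gap for measurements in the same way, with two parties only, for two fundamental classes.
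Our main result (Theorem~\ref{thm:main}) is the following.
\begin{quote}
\textit{A family of qubit measurements, or of Gaussian measurements on finitely many modes, is incompatible if and only if some parallel repetition of it violates a bipartite Bell inequality.}
\end{quote}
We do not settle the question for arbitrary measurements in dimension three or more.
For those we obtain a sufficient condition and a reduction to a known open problem.

Section~\ref{sec:prel} contains the definitions.
In Section~\ref{sec:two} we show, in every dimension, that a multipartite violation can be converted into a bipartite one (Theorem~\ref{thm:rep}).
The resulting test tolerates a superexponentially small detection efficiency, and this tolerance characterizes multipartite nonlocality (Theorem~\ref{thm:iff}).
The same method shows that activation of nonlocality in bipartite networks~\cite{casa} is equivalent to activation by many copies (Theorem~\ref{thm:net}).
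The method is related to techniques for two-prover games, in particular hiding the relevant questions among random ones~\cite{fk,aim} and the use of the chain rule for relative entropy~\cite{raz}.

In Section~\ref{sec:schwarz} we prove that the failure of a Schwarz inequality implies Bell nonlocality (Theorem~\ref{thm:schwarz}).
This takes the conclusion of \cite{pgq} beyond qubits.
Section~\ref{sec:main} gives the main result and its consequences for steering (Theorem~\ref{thm:steer}).
In Section~\ref{sec:tsp} we show that a finite-dimensional counterexample, whether for measurements or for states, would solve the existence problem for nontrivial tensor-stable positive maps~\cite{mrw} (Theorem~\ref{thm:tsp}).
Open questions are collected in Section~\ref{sec:concl}.

\subsection{Summary of the Bell test in the qubit case}
Let $\oM=(\oM_x)_{x\in X}$ be an incompatible finite family of qubit measurements.
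By \cite{pgq} there is a $k$-qubit vector $\psi$ on which $k$ separated parties using $\oM$ obtain nonlocal correlations.
Merging these parties into one destroys the argument, because each answer may then depend on all the settings.

We instead let Alice and Bob share $km$ maximally entangled pairs, with $m$ large.
Alice measures each of her qubits with some $\oM_x$.
Bob's setting is a partition of the pairs into $m$ blocks of size $k$.
He performs a two-outcome measurement whose ``click'' leaves each of Alice's blocks in the state $\psi$.
Given a click, every block shows the nonlocal $k$-party statistics.

A classical Alice sees all her settings, but she does not see the partition.
The partition has entropy of order $m\log m$, whereas postselection on the click can give the hidden variable only $O(m)$ bits of information about it.
We prove that with so little information the members of a typical block behave as separated classical parties.
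Hence no bipartite local model exists.

\section{Preliminaries} \label{sec:prel}
Hilbert spaces are complex and separable, and states are density operators.
We write $\Mat_d$ for the complex $d\times d$ matrices and $[m]:=\{1,\dots,m\}$.
The Shannon entropy $H$ and the relative entropy $D$ are taken with natural logarithms.

\subsection{Compatibility}
A \textit{finite family} on $\cH$ is a family $\oM=(\oM_x)_{x\in X}$ of POVMs with a finite setting set $X$ and a common finite outcome set $A$.
Adding zero effects if necessary, we assume $|A|\ge2$.
Let $S:=A^X$ be the set of deterministic strategies.
The family is \textit{compatible} if there are operators $G_s\ge0$ with
\begin{equation}
 \oM_x(a)=\sum_{s\in S\colon s(x)=a}G_s\qquad(x\in X,\ a\in A).
 \label{eq:comp}
\end{equation}

An arbitrary family of POVMs is compatible if all its members are post-processings of a single measurement.
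A \textit{finite reduction} of such a family is obtained by keeping finitely many members and applying to the outcome of each a measurable function with finite range.

\begin{prop}[\cite{kuramochi}, Theorem~4 and Section~8.1] \label{prop:fin}
A family of POVMs is compatible if and only if all its finite reductions are compatible.
\end{prop}

\subsection{Bell nonlocality}
A $k$-party \textit{behavior} is a conditional probability $p(a|x)$ with $a\in A^k$ and $x\in X^k$.
(The alphabets may also depend on the party.)
It is \textit{local} if it is a mixture of the deterministic behaviors $a_j=s_j(x_j)$ with $s_1,\dots,s_k\in S$.
A \textit{Bell functional} is a function $\beta\colon A^k\times X^k\to[-1,1]$ such that
\[
 \beta(p):=|X|^{-k}\sum_{a,x}\beta(a,x)p(a|x)
\]
is nonnegative for every local $p$.
By separation, $p$ is nonlocal if and only if $\beta(p)<0$ for some Bell functional.
A bipartite state is nonlocal if it gives a nonlocal behavior with some finite families.

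\begin{defi} \label{def:nl}
Let $\oM$ be a finite family on $\cH$.
\begin{enumerate}[1.]
\item
The \textit{parallel repetition} $\oM^{\otimes n}$ is the finite family on $\cH^{\otimes n}$ with settings $x\in X^n$, outcomes $a\in A^n$, and effects
$\oM^{\otimes n}_x(a):=\oM_{x_1}(a_1)\otimes\dots\otimes\oM_{x_n}(a_n)$.
\item
$\oM$ is \textit{bipartite nonlocal} if the two-party behavior $\tr[\rho\,(\oM_x(a)\otimes\oN_y(b))]$ is nonlocal for some finite family $\oN$ on a space $\cK$ and some state $\rho$ on $\cH\otimes\cK$.
\item
$\oM$ is \textit{multipartite nonlocal} if the $k$-party behavior $\tr[\rho\,\oM^{\otimes k}_x(a)]$ is nonlocal for some $k$ and some state $\rho$ on $\cH^{\otimes k}$. \qed
\end{enumerate}
\end{defi}
If $\oM$ is compatible, so is $\oM^{\otimes n}$, and neither kind of nonlocality occurs.
Note that in a bipartite local model for $\oM^{\otimes n}$ each outcome $a_i$ may depend on all of $x_1,\dots,x_n$.

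\subsection{Additive functions}
Let $\delta_{x,a}$ be the indicator function of $\set{s\in S | s(x)=a}$, and let $\cV$ be the complex linear span of these functions.
Thus $\cV$ consists of the \textit{additive functions} $f(s)=\sum_xf_x(s(x))$.
For a finite family $\oM$ we put
\[
 \widehat f:=\sum_{x,a}f_x(a)\oM_x(a).
\]
This is well defined, since $f=0$ forces the $f_x$ to be constants with sum zero.
We regard $\cV^{\otimes k}$ as a space of functions on $S^k$.
The map $f\mapsto\widehat f$ extends to $\cV^{\otimes k}$ as a tensor power, and to $\Mat_d\otimes\cV^{\otimes k}$ entrywise.
Bell functionals correspond, up to scaling, to nonnegative elements of $\cV^{\otimes k}$.
Hence $\oM$ is \textit{not} multipartite nonlocal if and only if
\begin{equation}
 f\ge0\implies\widehat f\ge0\qquad(k\ge1,\ f\in\cV^{\otimes k}).
 \label{eq:pos}
\end{equation}
Incompatibility has the following standard description in the same terms.

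\begin{prop} \label{prop:wit}
If a finite family on $\C^d$ is incompatible, then there is $F\in\Mat_d\otimes\cV$ such that $F(s)\ge0$ for all $s\in S$ and $\widehat F\not\ge0$.
\end{prop}
\begin{proof}
The right-hand sides of \eqref{eq:comp} form a convex cone, which is closed because they determine $\sum_s\tr G_s$.
By separation there are Hermitian $F_{x,a}$ with $\sum_xF_{x,s(x)}\ge0$ for all $s$ and $\sum_{x,a}\tr[F_{x,a}\oM_x(a)]<0$.
Put $F:=\sum_{x,a}F_{x,a}^T\delta_{x,a}$.
The last sum of traces is the expectation of $\widehat F$ in the vector $\sum_i\ket{ii}$.
\end{proof}

\section{From many parties to two} \label{sec:two}
In this section there is no restriction on the Hilbert spaces.

\subsection{Parallel repetition}
Let $\rho$ be a state on $\cH\otimes\cK$ with marginal $\rho_B$ on $\cK$, and let $\oM$ be a finite family on $\cH$.
An effect $0\le E\le\unit$ on $\cK^{\otimes k}$ with $q:=\tr[\rho_B^{\otimes k}E]>0$ defines the $k$-party behavior
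\[
 p_E(a|x):=q^{-1}\tr[\rho^{\otimes k}(\oM_x^{\otimes k}(a)\otimes E)].
\]
Index $km$ copies of $\rho$ by $[k]\times[m]$.
A tuple $\pi=(\pi_1,\dots,\pi_k)$ of permutations of $[m]$ divides them into the blocks $((j,\pi_j(t)))_{j\in[k]}$, $t\in[m]$.
Let $E_\pi$ be the tensor product of $m$ copies of $E$, one acting on each block.

\begin{thm} \label{thm:rep}
Suppose that $p_E$ is nonlocal.
Then there is $c>0$ such that, for all large $m$ and all $\eta\in[m^{-cm},1]$, the following bipartite behavior is nonlocal.
The state is $\rho^{\otimes km}$, Alice measures $\oM^{\otimes km}$, and Bob, on setting $\pi$, measures $(\eta E_\pi,\unit-\eta E_\pi)$.
\end{thm}

The heart of the proof is the next lemma.
For an array $\xi=(\xi_{j,i})_{j\in[k],i\in[m]}$ and $I\in[m]^k$ we write $\xi_I:=(\xi_{j,I_j})_{j\in[k]}$.

\begin{lemm} \label{lemm:split}
Let $m\ge2$ and $C\ge1$.
Let $\lambda$ and $I\in[m]^k$ be random variables with finite ranges such that
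\[
 H(I|\lambda)\ge k\log m-C.
\]
Let $\xi$ be uniform on $X^{[k]\times[m]}$ and independent of $(\lambda,I)$, and let $\alpha\in A^{[k]\times[m]}$ be a function of $(\lambda,\xi)$.
For each value of $\lambda$ let $\beta_\lambda$ be a $k$-party Bell functional.
Then
\begin{equation}
 \Ex\,\beta_\lambda(\alpha_I,\xi_I)\ge-\kappa\sqrt{C/\log m},
 \label{eq:split}
\end{equation}
where $\kappa:=\sqrt{8\log(|A||X|)}+k(\sqrt{|X|}+16)$.
\end{lemm}
\begin{proof}
We may assume $C\le\log m$, since otherwise \eqref{eq:split} is trivial.
Put $L:=|A||X|$ and $R:=\lceil\log m/(4\log L)\rceil$, so that $L^{R-1}\le m^{1/4}$.

We run the strategy $R$ times with the same $(\lambda,I)$.
That is, let $\xi^1,\dots,\xi^R$ be independent copies of $\xi$, independent of $(\lambda,I)$, and let $\alpha^r$ be the answer to $(\lambda,\xi^r)$.
Call $u^r_{j,i}:=(\alpha^r_{j,i},\xi^r_{j,i})$ the $r$th label of the site $(j,i)$.
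All labels are functions of $G:=(\lambda,\xi^1,\dots,\xi^R)$.
Let $P_G$ be the conditional law of $I$ given $G$, and let $U$ be the uniform law on $[m]^k$.
Then
\begin{equation}
 \Ex\,D(P_G\|U)=k\log m-H(I|\lambda)\le C.
 \label{eq:budget}
\end{equation}

(Approximation by a product law).
For each $j$, the first $r-1$ labels divide $[m]$ into at most $m^{1/4}$ cells.
The cell containing $I_j$ is
\[
 J^r_j:=\set{i\in[m] | u^{r'}_{j,i}=u^{r'}_{j,I_j}\text{ for all }r'<r}.
\]
Let $\nu^r_j$ be the empirical distribution on $A\times X$ of the labels $u^r_{j,i}$ with $i\in J^r_j$.
For fixed $G$, conditioning $U$ on the first $r-1$ labels gives the uniform law on $J_1^r\times\dots\times J_k^r$.
Under this law the $r$th labels have the product distribution $\nu^r:=\bigotimes_j\nu^r_j$.
Let $\mu^r$ be the conditional law of $u^r_I$ given $(G,u^1_I,\dots,u^{r-1}_I)$.
Data processing, the chain rule, and \eqref{eq:budget} give
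\[
 \sum_{r=1}^R\Ex\,D(\mu^r\|\nu^r)\le C.
\]
Fix $r$ for which the summand is at most $C/R$.
The pair $(\lambda,u^r_I)$ has the same law as $(\lambda,(\alpha_I,\xi_I))$.
Hence the inequalities of Pinsker and Jensen yield
\begin{equation}
 \Ex\,\beta_\lambda(\alpha_I,\xi_I)
 =\Ex\int\beta_\lambda\,d\mu^r
 \ge\Ex\int\beta_\lambda\,d\nu^r-\sqrt{2C/R}.
 \label{eq:pinsker}
\end{equation}

(Uniformity of the settings).
Let $\epsilon_j\le2$ be the $\ell^1$-distance between the $X$-marginal of $\nu^r_j$ and the uniform law.
Replace this marginal by the uniform law, keeping the conditional law of the outcome (chosen arbitrarily where it is undefined).
This changes $\nu^r_j$ by $\epsilon_j$ in $\ell^1$.
After all $k$ replacements we have a product behavior with uniform settings, on which $\beta_\lambda$ is nonnegative.
Therefore
\begin{equation}
 \int\beta_\lambda\,d\nu^r\ge-\sum_j\epsilon_j.
 \label{eq:eps}
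\end{equation}
The cell $J^r_j$ is a function of $(\lambda,I,\xi^1,\dots,\xi^{r-1})$, so it is independent of $\xi^r$.
The variance bound for empirical frequencies then gives
$\Ex[\epsilon_j\,|\,J_j^r]\le\sqrt{|X|/|J^r_j|}$.

It remains to show that small cells are unlikely.
Let $B\subset[m]^k$ be the set of tuples whose $j$th coordinate lies in a cell with fewer than $\sqrt m$ elements.
This set is determined by $G$, and $U(B)\le m^{-1/4}$.
Data processing gives
\[
 P_G(B)\log m^{1/4}\le D(P_G\|U)+\log2.
\]
By \eqref{eq:budget}, the event $|J_j^r|<\sqrt m$ thus has probability at most $8C/\log m$.
Consequently
\[
 \Ex\,\epsilon_j\le\sqrt{|X|}\,m^{-1/4}+\frac{16C}{\log m}
 \le(\sqrt{|X|}+16)\sqrt{C/\log m}.
\]
Together with \eqref{eq:pinsker}, \eqref{eq:eps}, and the choice of $R$, this proves \eqref{eq:split}.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:rep}.}
Take a Bell functional with $\beta(p_E)=-\epsilon<0$ and put $c:=\epsilon^2/(2\kappa^2)$.
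Suppose that the bipartite behavior has a local model, and let $\lambda$ be its random pair of deterministic strategies.
Choose Alice's setting $\xi$ and Bob's setting $\pi$ uniformly and independently, and let $\alpha$ be Alice's answer.

From now on we condition on Bob obtaining the outcome $\eta E_\pi$.
This event is determined by $(\lambda,\pi)$ and has probability $\eta q^m$.
So $\xi$ remains uniform and independent of $(\lambda,\pi)$.
The conditioned law of $(\lambda,\pi)$ has relative entropy $-\log(\eta q^m)$ with respect to the original product law.
By the chain rule,
\[
 H(\pi|\lambda)\ge k\log m!+\log(\eta q^m).
\]
Let $\tau\in[m]$ be uniform and independent of everything else, and put $I:=(\pi_j(\tau))_{j\in[k]}$.
Subadditivity of entropy and $\log m!\ge m\log m-m$ give
\[
 H(I|\lambda)\ge H(I|\lambda,\tau)\ge\frac1mH(\pi|\lambda)\ge k\log m-C,
 \qquad C:=k+\log\frac1q+c\log m.
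\]
On the other hand, the model reproduces the quantum behavior, in which every block has the conditional behavior $p_E$.
Hence $\Ex\,\beta(\alpha_I,\xi_I)=-\epsilon$.
Lemma~\ref{lemm:split} now implies
\[
 \epsilon^2\le\frac{\kappa^2C}{\log m}=\frac{\epsilon^2}2+\frac{\kappa^2(k+\log(1/q))}{\log m},
\]
which is false for large $m$.
\qed

\medskip
The parameter $\eta$ is the efficiency of Bob's detector.
The tolerance to small $\eta$ leads to an exact bipartite description of multipartite nonlocality.

\begin{thm} \label{thm:iff}
For a finite family $\oM$, conditions \eqref{i:multi} and \eqref{i:bi} are equivalent.
\begin{enumerate}[(i)]
\item \label{i:multi}
$\oM$ is multipartite nonlocal.
\item \label{i:bi}
For every $\theta\in(0,1]$ there is $n$ such that $\oM^{\otimes n}$ is bipartite nonlocal with a partner whose measurements have the form $(\theta^nE_y,\unit-\theta^nE_y)$, where $0\le E_y\le\unit$.
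\end{enumerate}
\end{thm}
\begin{proof}
\eqref{i:multi}$\implies$\eqref{i:bi}.
By convexity and continuity, there is a unit vector $\psi\in\cH_0^{\otimes k}$ with a nonlocal behavior, where $\cH_0\subset\cH$ is finite-dimensional.
Let $\rho$ be the maximally entangled state on $\cH_0\otimes\overline{\cH_0}$ and let $E$ be the projection onto $\overline\psi$.
Then $p_E$ is the behavior of $\psi$.
Apply Theorem~\ref{thm:rep} with $n=km$ and $\eta=\theta^{km}$, which is at least $m^{-cm}$ for large $m$.

\eqref{i:bi}$\implies$\eqref{i:multi}.
Suppose that \eqref{i:multi} fails, and put $\theta:=1/|S|$.
Consider any $n$, any shared state, and finitely many effects $E_y$.
The unnormalized states of Alice conditioned on $E_y$ and on $\unit-E_y$ have $n$-party local models.
These are positive measures $\mu_y$ and $\mu'_y$ on $S^n$.
Each $\nu_y:=\mu_y+\mu'_y$ is a local model for Alice's marginal behavior.
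For $s\in S^n$ choose $y(s)$ maximizing $\nu_y(s)$, and put
$\gamma:=\theta^n\sum_{s\in S^n}\nu_{y(s)}$.
Then $\gamma$ is also a local model for Alice's marginal, and $\gamma\ge\theta^n\mu_y$ for all $y$.
Draw $s$ from $\gamma$, let Alice answer according to $s$, and let Bob give his first outcome with probability $\theta^n\mu_y(s)/\gamma(s)$.
This is a bipartite local model, so \eqref{i:bi} fails.
\end{proof}

\subsection{Networks}
A \textit{bipartite network} for a state $\rho$ on $\cH\otimes\cK$ is a finite bipartite multigraph with one copy of $\rho$ on each edge.
The system $\cH$ goes to the left endpoint and $\cK$ to the right one.
Each vertex is a party who measures its systems jointly.
We call $\rho$ nonlocal in the network if some resulting multipartite behavior is nonlocal in the sense of Section~\ref{sec:prel}.
The star networks of \cite{casa} are examples.

\begin{thm} \label{thm:net}
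A state $\rho$ is nonlocal in some bipartite network if and only if $\rho^{\otimes n}$ is nonlocal for some $n$.
\end{thm}
\begin{proof}
A tensor power is a network with two vertices.
For the converse, we show that a nonlocal network can be replaced by one with a single left vertex and the same right vertices.
A second application, with the two sides exchanged, then finishes the proof.

Let the left parties be $1,\dots,k$, with alphabets enlarged to common $X$ and $A$.
Write $y$ and $b$ for the tuples of settings and outcomes of the right parties.
Let $\beta(a,b,x,y)$ be a Bell functional with value $-\epsilon<0$ on the behavior of the network.

Replace each left vertex $j$ by replicas $(j,i)$, $i\in[m]$, each with its own copies of the edges at $j$.
Give all replicas to Alice.
On setting $\xi\in X^{[k]\times[m]}$ she measures replica $(j,i)$ as party $j$ would on setting $\xi_{j,i}$, and she outputs the array $\alpha$ of results.
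A right party receives a tuple in $[m]^k$ in addition to its old setting.
It performs its old measurement on the edges leading to the replicas selected by that tuple.
If all right parties receive the same uniform $I\in[m]^k$, and $\xi$ and $y$ are uniform and independent, then $\Ex\,\beta(\alpha_I,b,\xi_I,y)=-\epsilon$.

Suppose that the new behavior has a local model with deterministic strategies $\lambda_0$.
The pair $(\lambda_0,I)$ determines a tuple $g$ of deterministic strategies of the right parties for their old settings.
The number $N$ of possible $g$ does not depend on $m$, and $\lambda:=(\lambda_0,g)$ satisfies $H(I|\lambda)\ge k\log m-\log N$.
Moreover $\beta_\lambda(a,x):=\Ex_y\,\beta(a,g(y),x,y)$ is a $k$-party Bell functional.
Lemma~\ref{lemm:split} gives $\epsilon\le\kappa\sqrt{(1+\log N)/\log m}$, which is false for large $m$.
\end{proof}

\section{A Schwarz inequality for Bell local measurements} \label{sec:schwarz}
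If $\oM$ is compatible, then $f\mapsto\widehat f$ extends to a unital completely positive map on all functions on $S$.
It therefore satisfies the Schwarz inequality, which is the source of the usual uncertainty relations for joint measurements.
We show that Bell locality alone already implies this inequality.

\begin{thm} \label{thm:schwarz}
Let $\oM$ be a finite family that is not multipartite nonlocal.
Then for all $z_1,\dots,z_r,w\in\cV$,
\begin{equation}
 \sum_\mu|z_\mu|^2\le w\implies\sum_\mu\widehat z_\mu^{\,*}\widehat z_\mu\le\widehat w.
 \label{eq:schwarz}
\end{equation}
\end{thm}

We use the following form of the distillation argument behind \cite{mrw,am,pgq}.
Appendix~\ref{app:two} contains a direct proof.

\begin{prop} \label{prop:two}
Let $\oM$ be a finite family that is not multipartite nonlocal, and let $\ell\ge1$.
If $F\in\Mat_2\otimes\cV^{\otimes\ell}$ is pointwise positive semidefinite, then $\widehat F\ge0$.
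\end{prop}

The natural block matrix for \eqref{eq:schwarz} has size $r+1$.
We reduce its size to two by passing to tensor powers and contracting with a random tensor.
Aubrun and M\"uller-Hermes~\cite{am2} use random tensors in a similar way for Euclidean spaces.
Related multilinear Bell inequalities appear in \cite{cfrd,salles}.

\medskip
\noindent\textit{Proof of Theorem~\ref{thm:schwarz}.}
Let $\gamma_\mu$, $\mu\in[r]^\ell$, be independent standard complex Gaussian variables, and put
\[
 g:=\sum_{\mu\in[r]^\ell}\gamma_\mu\,z_{\mu_1}\otimes\dots\otimes z_{\mu_\ell}\in\cV^{\otimes\ell}.
\]
For each $s\in S^\ell$, the value $g(s)$ is a complex Gaussian variable of variance at most $w^{\otimes\ell}(s)$.
Let $\Theta:=\max_s|g(s)|^2/w^{\otimes\ell}(s)$, with $0/0:=0$.
By the union bound $\Pr[\Theta>t]\le|S|^\ell e^{-t}$, and so $\Ex\,\Theta\le1+\ell\log|S|$.
The function
\[
 F:=\begin{pmatrix}1&g\\ \overline g&\Theta\,w^{\otimes\ell}\end{pmatrix}
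\]
is pointwise positive semidefinite.
Proposition~\ref{prop:two} gives $\widehat F\ge0$, that is, $\widehat g^{\,*}\widehat g\le\Theta\,\widehat w^{\otimes\ell}$.
Taking expectations,
\[
 \Bigl(\sum_\mu\widehat z_\mu^{\,*}\widehat z_\mu\Bigr)^{\otimes\ell}\le(1+\ell\log|S|)\,\widehat w^{\otimes\ell}.
\]
Evaluate both sides in a vector $\psi^{\otimes\ell}$, take $\ell$th roots, and let $\ell\to\infty$.
\qed

\section{Qubit and Gaussian measurements} \label{sec:main}

\subsection{Equivalence of incompatibility and nonlocality}
Consider finitely many bosonic modes with quadratures $\mathbf R=(Q_1,P_1,Q_2,P_2,\dots)^T$ and commutators $[\mathbf R_j,\mathbf R_l]=i\Omega_{jl}$.
Let $K$ be a real matrix with $d$ rows and one column for each quadrature, let $b\in\R^d$, and let $N$ be a real symmetric $d\times d$ matrix with
\begin{equation}
 N+\tfrac i2K\Omega K^T\ge0.
 \label{eq:gcond}
\end{equation}
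Then there is a unique POVM $\oM$ on $\R^d$ such that
\begin{equation}
 \int e^{it\cdot q}\,d\oM(q)=\exp\bigl(it\cdot(K\mathbf R+b)-\tfrac12t^TNt\bigr)\qquad(t\in\R^d).
 \label{eq:gauss}
\end{equation}
These are the \textit{Gaussian POVMs} (see e.g.\ \cite{hks}).
They include homodyne and heterodyne detection preceded by any Gaussian channel.

\begin{thm} \label{thm:main}
Consider a family of POVMs on $\C^2$, or a family of Gaussian POVMs on finitely many modes.
The following statements about it are equivalent.
\begin{enumerate}[(i)]
\item \label{i:m1}
The family is incompatible.
\item \label{i:m2}
Some finite reduction is multipartite nonlocal.
\item \label{i:m3}
Some finite reduction has a bipartite nonlocal parallel repetition.
\end{enumerate}
In \eqref{i:m3} the shared state can be taken maximally entangled on finite-dimensional subspaces, and the measurements of the partner can be taken binary and projective.
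\end{thm}

For finite qubit families, \eqref{i:m1}$\implies$\eqref{i:m2} is the theorem of \cite{pgq}.
The Gaussian case is supplied by the next lemma.

\begin{lemm} \label{lemm:gauss}
Let $(\oM_x)_{x\in X}$ be finitely many Gaussian POVMs that are not the marginals of a single Gaussian POVM.
Then some finite reduction violates \eqref{eq:schwarz}.
\end{lemm}
\begin{proof}
Let $\oM_x$ have the parameters $(K_x,b_x,N_x)$.
Shifting the outcomes, we may assume $b_x=0$.
Stack the $K_x$ into one matrix $K$, and put $N:=\bigoplus_xN_x$ and $\Sigma:=K\Omega K^T$.
Write $q=(q_j)$ for the vector of all outcomes and $T_j:=(K\mathbf R)_j$.

(A quadratic witness).
Let $\mathcal O$ be the space of real symmetric matrices whose diagonal blocks, indexed by $X$, vanish.
If $N+O+\frac i2\Sigma\ge0$ for some $O\in\mathcal O$, then by \eqref{eq:gcond} and \eqref{eq:gauss} the parameters $(K,0,N+O)$ define a Gaussian POVM with marginals $\oM_x$.
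Hence $N+\frac i2\Sigma$ lies outside the sum of $\mathcal O$ and the positive semidefinite cone.
This sum is closed, because the elements of $\mathcal O$ are traceless.
By separation there is a complex matrix $Z=L^*L$ such that $\re Z$ is block diagonal and
\begin{equation}
 \tr[Z(N+\tfrac i2\Sigma)]<0.
 \label{eq:Z}
\end{equation}
Define
\[
 z_\mu(q):=\sum_jL_{\mu j}q_j,\qquad w(q):=\sum_\mu|z_\mu(q)|^2=q^T(\re Z)q.
\]
Since $\re Z$ is block diagonal, $w$ is a sum of functions $w_x$, each depending only on the outcome of $\oM_x$.
The same is clearly true of each $z_\mu$.

(Moments).
Let $\psi$ be the vacuum vector and put $\Gamma_{jl}:=\langle T_j\psi,T_l\psi\rangle$, so that $\Gamma=\re\Gamma+\frac i2\Sigma$.
Differentiating \eqref{eq:gauss} at $t=0$ shows that second moments are finite on vectors with finitely many photons.
For such a vector $\phi$, and for $j,l$ in block $x$, it also gives
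\[
 \int q_j\,\langle\phi,d\oM_x\,\psi\rangle=\langle\phi,T_j\psi\rangle,
 \qquad
 \int q_jq_l\,\langle\psi,d\oM_x\,\psi\rangle=\re\Gamma_{jl}+N_{jl}.
\]
The one-photon vectors $\phi_\mu:=\sum_jL_{\mu j}T_j\psi$ therefore satisfy
\begin{equation}
 \sum_\mu\|\phi_\mu\|^2=\tr[Z(\re\Gamma-\tfrac i2\Sigma)]
 >\tr[Z(\re\Gamma+N)]=\sum_x\int w_x\,\langle\psi,d\oM_x\,\psi\rangle,
 \label{eq:gap}
\end{equation}
where the inequality is \eqref{eq:Z}.

(Discretization).
For a positive integer $h$, clip each outcome coordinate to $[-h,h]$ and round it toward zero to a multiple of $1/h$.
This defines a finite reduction.
Evaluating $z_\mu$ and $w$ at the rounded outcomes gives additive functions $z_{\mu,h}$ and $w_h$ with $\sum_\mu|z_{\mu,h}|^2=w_h$.
(Outcomes added only to obtain a common outcome set are given the value $0$.)
By dominated convergence, $\langle\psi,\widehat w_h\psi\rangle$ tends to the right-hand side of \eqref{eq:gap}, and $\langle\phi_\mu,\widehat z_{\mu,h}\psi\rangle\to\|\phi_\mu\|^2$.
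The latter implies $\liminf_h\|\widehat z_{\mu,h}\psi\|\ge\|\phi_\mu\|$.
Thus $\sum_\mu\|\widehat z_{\mu,h}\psi\|^2>\langle\psi,\widehat w_h\psi\rangle$ for large $h$.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:main}.}
\eqref{i:m1}$\implies$\eqref{i:m2}.
By Proposition~\ref{prop:fin} some finite reduction is incompatible.
In the qubit case it is multipartite nonlocal by Propositions~\ref{prop:wit} and \ref{prop:two}.
In the Gaussian case the finitely many POVMs from which it is obtained have no joint POVM, so Lemma~\ref{lemm:gauss} and Theorem~\ref{thm:schwarz} apply.

\eqref{i:m2}$\implies$\eqref{i:m3} is Theorem~\ref{thm:iff} with $\theta=1$.
Its proof also gives the last sentence of the statement.

\eqref{i:m3}$\implies$\eqref{i:m1} holds because finite reductions and parallel repetitions of a compatible family are compatible.
\qed

\begin{exam}
The three noisy trine measurements of \cite{bv} are incompatible for visibility above $2/3$, and at visibility $0.67$ they are not bipartite nonlocal.
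By Theorem~\ref{thm:main}, a parallel repetition of them is bipartite nonlocal for every visibility above $2/3$.
So the bipartite nonlocality of measurements can be superactivated. \qed
\end{exam}

\begin{exam}
Homodyne detection of $Q$ and of $P$ with efficiency $\tau$ has $K=\sqrt\tau\,\unit$ and $N=\frac{1-\tau}2\unit$.
A Gaussian joint POVM exists exactly when $\tau\le1/2$.
By Lemma~\ref{lemm:gauss} and Theorems~\ref{thm:iff} and \ref{thm:schwarz}, a party who can only perform these two measurements, mode by mode, can violate a bipartite Bell inequality if and only if $\tau>1/2$. \qed
\end{exam}

\subsection{Steering}
Let $\rho$ be a state on $\cH\otimes\cK$ and let $\oM$ be a finite family on $\cH$.
Put $\sigma_x(a):=\tr_{\cH}[\rho(\oM_x(a)\otimes\unit)]$.
We say that $\oM$ \textit{steers} $\rho$ if the operators $\sigma_x(a)$ cannot be written as the right-hand side of \eqref{eq:comp} with $G_s\ge0$~\cite{wjd}.
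We call the pair $(\rho,\oM)$ \textit{eventually nonlocal} if, for some $n$, the state $\rho^{\otimes n}$ gives a nonlocal bipartite behavior in which Alice measures $\oM^{\otimes n}$.

\begin{thm} \label{thm:steer}
\begin{enumerate}[1.]
\item
If $\cK=\C^2$, then $(\rho,\oM)$ is eventually nonlocal if and only if $\oM$ steers $\rho$.
\item
Let $\cK$ be one bosonic mode with $[Q,P]=i$.
Suppose that two settings $1,2$ and estimators $u_1,u_2\colon A\to\R$ satisfy the additive form of Reid's criterion~\cite{reid},
\[
 \Delta:=\sum_a\tr[\sigma_1(a)(Q-u_1(a))^2]+\sum_a\tr[\sigma_2(a)(P-u_2(a))^2]<1.
\]
Then $(\rho,\oM)$ is eventually nonlocal.
\end{enumerate}
\end{thm}

In these cases the trust placed in Bob can thus be traded for collective measurements on his side, while Alice's device stays the same.

Since $0\le\sigma_x(a)\le\rho_B$, there is a unique finite family $\tM$ on the support of $\rho_B$ with $\sigma_x(a)=\rho_B^{1/2}\tM_x(a)\rho_B^{1/2}$.
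It is incompatible exactly when $\oM$ steers $\rho$~\cite{ubgp}, as one sees by applying the same substitution to the $G_s$.

\begin{lemm} \label{lemm:tilde}
If $\tM$ is multipartite nonlocal, then $(\rho,\oM)$ is eventually nonlocal.
\end{lemm}
\begin{proof}
The range of $(\rho_B^{1/2})^{\otimes k}$ is dense in the support of $\rho_B^{\otimes k}$.
So for some $k$ and some unit vector $\phi$, the family $\tM$ has a nonlocal behavior in the normalization of $(\rho_B^{1/2})^{\otimes k}\phi$.
This behavior is $p_E$ for $E=\ket\phi\bra\phi$, and Theorem~\ref{thm:rep} applies.
\end{proof}

\noindent\textit{Proof of Theorem~\ref{thm:steer}.}
1. If $\oM$ steers $\rho$, then $\tM$ is an incompatible qubit family, and we apply Theorem~\ref{thm:main} and Lemma~\ref{lemm:tilde}.
Otherwise the tensor products of the operators $G_s$ give a local model for every $n$ and every choice of Bob's measurements.

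2. By Lemma~\ref{lemm:tilde} and Theorem~\ref{thm:schwarz}, it is enough to show that \eqref{eq:schwarz} for $\tM$ would force $\Delta\ge1$.
Put $z(s):=u_1(s(1))+iu_2(s(2))$ and $w:=|z|^2$.
Both functions are additive, so \eqref{eq:schwarz} applied to $\overline z$ gives $\widehat z\,\widehat z^{\,*}\le\widehat w$.
Since $\Delta<\infty$, the state $\rho_B$ has finite energy.
Hence $Y:=(Q+iP)\rho_B^{1/2}$ is Hilbert-Schmidt, with $\|Y\|_2^2=\tr[\rho_B(Q^2+P^2)]-1$.
Also
\[
 \re\tr[(\rho_B^{1/2}\widehat z)^*Y]=\sum_au_1(a)\tr[\sigma_1(a)Q]+\sum_au_2(a)\tr[\sigma_2(a)P]
\]
and $\|\rho_B^{1/2}\widehat z\|_2^2=\tr[\rho_B\widehat z\,\widehat z^{\,*}]\le\tr[\rho_B\widehat w]$.
Expanding the square, we obtain $0\le\|Y-\rho_B^{1/2}\widehat z\|_2^2\le\Delta-1$.
\qed

\begin{exam}
The two-qubit Werner state can be steered exactly when its visibility exceeds $1/2$~\cite{wjd,zc,renner}.
Hence $1/2$ is the exact threshold for its many-copy nonlocality when Alice is restricted to a parallel repetition $\oM^{\otimes n}$.
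When both parties measure collectively, the threshold is $1/3$~\cite{cabv}. \qed
\end{exam}

\section{General dimensions and tensor-stable positivity} \label{sec:tsp}
In this section all Hilbert spaces are finite-dimensional.
A linear map between matrix algebras is \textit{tensor-stable positive} if all its tensor powers are positive.
It is called \textit{nontrivial} if it is neither completely positive nor completely copositive.
Whether nontrivial tensor-stable positive maps exist was asked by M\"uller-Hermes, Reeb, and Wolf~\cite{mrw} and is, to our knowledge, open.
Their existence would imply that of bound entangled states with a non-positive partial transpose~\cite{mrw}.
Such states were recently constructed~\cite{faisal}, but we know of no converse implication.

\begin{thm} \label{thm:tsp}
A nontrivial tensor-stable positive map exists if there is either
\begin{enumerate}[(a)]
\item \label{i:ta}
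an incompatible finite family none of whose parallel repetitions is bipartite nonlocal, or
\item \label{i:tb}
an entangled state none of whose tensor powers is nonlocal.
\end{enumerate}
\end{thm}

Case \eqref{i:tb} requires a counterpart of Theorem~\ref{thm:rep} for steering.
We prove it in Appendix~\ref{app:steer} by the conditioning method of Brand\~ao and Harrow~\cite{bh}.

\begin{lemm} \label{lemm:ea}
Suppose that no tensor power of $\rho$ is steered by any finite family of Alice.
Then $\tr_{\cH^{\otimes k}}[\rho^{\otimes k}(E\otimes\unit)]$ is fully separable on $\cK^{\otimes k}$ for all $k$ and all $E\ge0$.
\end{lemm}

\noindent\textit{Proof of Theorem~\ref{thm:tsp}.}
Call a linear map $\Phi$ \textit{entanglement annihilating} if every $\Phi^{\otimes k}$ sends positive operators to fully separable ones.
This property survives composition with a positive map on the output.
Suppose that such a $\Phi$ is not completely positive.
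Then $Y\mapsto\Phi(Y)\oplus\Phi(Y)^T$ is tensor-stable positive, and its two blocks show that it is nontrivial (cf.\ \cite{mrw}).
So it suffices to find such a $\Phi$.

First let $\oM$ be incompatible but not multipartite nonlocal; here we follow \cite{pgq}.
Take $F=\sum_{x,a}F_{x,a}\delta_{x,a}$ as in Proposition~\ref{prop:wit} and put
\[
 \Phi(Y):=\sum_{x,a}\tr[Y^T\oM_x(a)]\,F_{x,a}.
\]
Its Choi matrix is $\widehat F\not\ge0$.
If $Y$ is a state on $\cH^{\otimes k}$ and $\mu$ is a local model for the behavior of $Y^T$, then
$\Phi^{\otimes k}(Y)=\sum_{s\in S^k}\mu(s)\,F(s_1)\otimes\dots\otimes F(s_k)$.
So $\Phi$ is entanglement annihilating.
By Theorem~\ref{thm:iff} this covers case \eqref{i:ta}.

Now let $\rho$ be as in \eqref{i:tb}.
If some family steers some $\rho^{\otimes l}$, the associated $\tM$ is incompatible.
By Lemma~\ref{lemm:tilde} it is not multipartite nonlocal, so the previous paragraph applies.
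Otherwise $\Psi(Y):=\tr_{\cH}[\rho(Y^T\otimes\unit)]$ is entanglement annihilating by Lemma~\ref{lemm:ea}.
Its Choi matrix is $\rho$.
Since $\rho$ is entangled, there is a positive map $\Lambda$ with $(\mathrm{id}\otimes\Lambda)(\rho)\not\ge0$~\cite{hhh}, and we take $\Phi:=\Lambda\circ\Psi$.
\qed

\section{Concluding remarks} \label{sec:concl}
For qubit and Gaussian measurements, the families that are advantageous in the state discrimination task of \cite{kuramochi} are precisely those whose parallel repetition can be certified as incompatible in a two-party Bell test.
The passage from many parties to two and the Schwarz criterion hold in every dimension.
Three questions remain.
\begin{enumerate}[1.]
\item
Does Theorem~\ref{thm:main} hold for arbitrary measurements?
By Theorems~\ref{thm:iff} and \ref{thm:schwarz}, a counterexample must satisfy \eqref{eq:schwarz}.
By Theorem~\ref{thm:tsp}, a finite-dimensional one would yield a nontrivial tensor-stable positive map.
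\item
How many repetitions are needed?
The proof of Theorem~\ref{thm:rep} requires $\log m$ of order $\kappa^2(k+\log(1/q))/\epsilon^2$, which is far beyond experimental reach.
\item
As in \cite{wpf,hqb,bv}, we leave the measurements of the second party unrestricted.
Which families remain nonlocal when both parties must use $\oM^{\otimes n}$?
\end{enumerate}

\appendix
\section{Proof of Proposition~\ref{prop:two}} \label{app:two}
Let $\cW$ be the convex cone generated by the two-qubit operators $(\unit\otimes J)^*\widehat F(\unit\otimes J)$.
Here $\ell\ge1$ is arbitrary, $F\in\Mat_2\otimes\cV^{\otimes\ell}$ is pointwise positive semidefinite, and $J\colon\C^2\to\cH^{\otimes\ell}$ is linear.
This cone has three properties.
\begin{enumerate}[(a)]
\item
It is invariant under local unitaries and under transposition of the first factor.
\item
It is closed under the entrywise product $\circ$.
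For generators given by $(F,J)$ and $(F',J')$, use the function $(s,s')\mapsto F(s)\circ F'(s')$ and the map $\ket i\mapsto J\ket i\otimes J'\ket i$.
\item
Its elements have nonnegative expectation in every product vector $\phi\otimes\phi'$.
This is \eqref{eq:pos} for the function $f=\langle\phi,F\phi\rangle$.
\end{enumerate}

Suppose that $\widehat F\not\ge0$ for some such $F$.
Every vector of $\C^2\otimes\cH^{\otimes\ell}$ has the form $(\unit\otimes J)v$ with $v:=\ket{00}+\ket{11}$.
So some $W\in\cW$ satisfies $\langle v,Wv\rangle<0$.
With $\sigma_1,\sigma_2,\sigma_3$ now denoting the Pauli matrices, put
\[
 W_t:=\unit+t(\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2+\sigma_3\otimes\sigma_3)=(1-t)\unit+2t\ket v\bra v.
\]
Averaging over conjugation by $U\otimes\overline U$ preserves $\cW$ and the expectation in $v$.
The average of $W$ is a nonzero linear combination of $\unit$ and $\ket v\bra v$.
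By (c) it is a positive multiple of $W_{-t}$ with $|t|\le1$, and the negative expectation in $v$ means $t>1/3$.
Transposing the first factor and conjugating it by $\sigma_2$ exchanges $W_t$ and $W_{-t}$.
So $W_t\in\cW$ if and only if $W_{-t}\in\cW$.

A direct computation gives
\[
 W_t\circ W_{t'}=(1+tt')\unit+2tt'(\sigma_1\otimes\sigma_1-\sigma_2\otimes\sigma_2)+(t+t')\sigma_3\otimes\sigma_3.
\]
Take $t'=-t$ and apply (c) to the tensor square of an eigenvector of $\sigma_1$.
This shows that $W_t\in\cW$ forces $3t^2\le1$.
Next take $t'=t$ and average, which is the recurrence step of \cite{bbpssw}.
This shows that $W_t\in\cW$ implies $W_{\varphi(t)}\in\cW$, where
\[
 \varphi(t):=\frac{2t+4t^2}{3(1+t^2)}=t+\frac{t(3t-1)(1-t)}{3(1+t^2)}.
\]
Starting from $t>1/3$, the iterates of $\varphi$ therefore increase and stay in $(1/3,1/\sqrt3]$.
They converge to a fixed point of $\varphi$ in this interval, but there is none.
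\qed

\section{Proof of Lemma~\ref{lemm:ea}} \label{app:steer}
Fix $k$.
Let $\operatorname{dist}(\cdot)$ be the trace-norm distance to the cone of fully separable operators on $\cK^{\otimes k}$; it is a sublinear function.
For a state $\omega$ on $km$ copies of $\cK$ indexed by $[k]\times[m]$, let $\omega_I$ be its marginal on the sites $(j,I_j)$.
We claim that for $m\ge2$ and uniform $I\in[m]^k$,
\begin{equation}
 \Ex\operatorname{dist}(\omega_I)\le\frac{c_0}{\sqrt{m-1}},
 \label{eq:definetti}
\end{equation}
where $c_0$ depends only on $k$ and $\dim\cK$.

Measure every site with a fixed informationally complete POVM with $L$ outcomes.
Choose permutations $\pi=(\pi_1,\dots,\pi_k)$ uniformly, and let $Y^t_j$ be the outcome at the site $(j,\pi_j(t))$.
Write $Y^{<t}$ for all outcomes in the blocks before $t$, and put $h^t_j:=H(Y^t_j|\pi,Y^{<t})$.
For $t<m$, exchanging $\pi_j(t)$ and $\pi_j(t+1)$ shows that
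\[
 H(Y^t_j|\pi,Y^{<t},Y^t_1,\dots,Y^t_{j-1})=H(Y^{t+1}_j|\pi,Y^{<t},Y^t_1,\dots,Y^t_{j-1})\ge h^{t+1}_j.
\]
Given $(\pi,Y^{<t})$, consider the relative entropy of the law of $(Y^t_j)_{j\in[k]}$ with respect to the product of its marginals.
By the chain rule its expectation is at most $\sum_j(h_j^t-h_j^{t+1})$.
These bounds telescope, so for some $t<m$ the expectation is at most $k\log L/(m-1)$.

Let $\omega'$ be the state of that block conditioned on $(\pi,Y^{<t})$, and let $\omega'_j$ be its one-site marginals.
The product POVM on the block is informationally complete.
Hence Pinsker's inequality gives $\Ex\|\omega'-\bigotimes_j\omega'_j\|_1\le c_0/\sqrt{m-1}$.
For fixed $\pi$, the state $\omega'$ averages to $\omega_I$ with $I=(\pi_j(t))_j$, and this $I$ is uniform.
This proves \eqref{eq:definetti}.

To prove the lemma we may assume $0\le E\le\unit$.
Let $\sigma$ be the operator in the statement.
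On $\rho^{\otimes km}$, let Alice's setting be $i\in[m]^k$, and let her measure $(E,\unit-E)$ on the sites $(j,i_j)$.
This family does not steer $\rho^{\otimes km}$.
So there are probabilities $p_s$, states $\omega^s$ on $\cK^{\otimes km}$, and numbers $\chi(s,i)\in\{0,1\}$ such that
\[
 \sigma=\sum_sp_s\,\chi(s,i)\,\omega^s_i\qquad(i\in[m]^k).
\]
Averaging over $i$ and using \eqref{eq:definetti}, we get $\operatorname{dist}(\sigma)\le c_0/\sqrt{m-1}$.
Since $m$ is arbitrary and the separable cone is closed, $\sigma$ is fully separable.
\qed

\end{document}
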